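\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{paragraf}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\comp}{\mathsf{c}}
\numberwithin{equation}{section}

\title{Saturation of ideals of catalecticant minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
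\begin{abstract}
We disprove the conjecture of Deery and Geramita that every ideal of minors of a catalecticant matrix is saturated, with counterexamples for forms of each degree at least four. We also show that, for minors of a given size, the conjecture holds in all large degrees, in any number of variables.
\end{abstract}
\maketitle

\section*{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. Our first result reads as follows.

\begin{thmx}\label{thm:a}
Let $t,u\ge2$ be integers that are not both odd, and put $d=t+u$. For a finite-dimensional vector space $V$, let $\m$ be the irrelevant ideal of $R=\Sym(\Sym^dV)$, and let $I=I_r(t,u;V)$ be generated by the $(r+1)$-minors of the matrix of the multiplication $\Sym^tV\times\Sym^uV\to\Sym^dV$. There are positive integers $r$ and $n$ such that $I$ is not saturated whenever $\dim V\ge n$.

If $t$ and $u$ are even, one can take $r=\binom{d}{t}$ and $n=r+1$. For $\dim V=n$, Cayley's hyperdeterminant then satisfies $\m\cdot\Det\subseteq I$ and $\Det\notin I$.
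\end{thmx}

The matrix in the theorem is the generic \emph{catalecticant}, and $I$ is \emph{saturated} if it equals $I^{\sat}=(I:\m^\infty)$. The smallest of our examples is the ideal of $7$-minors of the middle catalecticant of a quartic in seven variables.

The claim that $I_r(t,u;V)$ is always saturated appears in Geramita's survey \cite[p.~153]{Ger}, where it is attributed to Deery. Buczy\'nski and Keneshlou report that the proof was lost, and record the claim as the conjecture of Deery and Geramita \cite[Conjecture~1.3]{BK}. They draw particular attention to the range $t,u\ge r$, where the minors cut out the $r$-th cactus variety of a Veronese variety as a set.

Several cases of the conjecture follow from theorems saying that $I$ is prime. This is so for binary forms, see \cite{Eis}, for $t=1$ \cite{Por}, for $r=1$ \cite{Puc}, and for $r=2$ \cite{Kan,Rai}. By recent work of Agostini and Park \cite[Theorem~B]{AP}, it is also so for ternary forms when $t$ and $u$ are large compared with $r$. Combining the case $t=1$ with Theorem~\ref{thm:a}, we see that the conjecture holds for forms of degree $d$ if and only if $d\le3$.

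In many variables, no lower bound on the degree makes these ideals radical. Indeed, Oszer \cite{Osz} has found non-reduced points on the Gorenstein locus of the Hilbert scheme, and by \cite[Theorem~1.2]{BK} they give non-reduced points of the scheme defined by $I$ for all $t,u\ge r$. Saturation behaves better.

\begin{thmx}\label{thm:b}
For every $r\ge1$ there is an integer $d_0$, depending only on $r$, such that $I_r(t,u;V)$ is saturated for all $V\neq0$ and all $t,u\ge1$ with $t+u\ge d_0$.
\end{thmx}

The proof of Theorem~\ref{thm:a} resembles the way S\ae d\'en St\aa hl computes Fitting ideals in his persistence theorem for modules \cite{SS}. He singles out one variable, eliminates a block of pivot columns from a multiplication matrix, and reduces the remaining relations step by step to those of the first level. We also single out a variable $x$, and use minors bordering a pivot block to lower the exponent of $x$ step by step. Our pivots are not units, so each step has a cost, and keeping track of it produces an element killed by $\m$.

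To obtain a small pivot block, we let the other variables anticommute. Minors in this setting go back to Green \cite{Gre} and to Eisenbud and Weyman \cite{EW}, and the principle that odd variables reveal the nilpotent structure of equivariant ideals is due to Snowden \cite{Sno}. Theorem~\ref{thm:b} combines an $\mathfrak{sl}_2$ computation with a noetherianity theorem of Sam \cite{Sam}.

Two questions are left open. We do not know whether Theorem~\ref{thm:a} holds when $t,u\ge3$ are both odd. Also, our $d_0$ is not effective, so for each $r$ finitely many pairs $t,u\ge r$ remain undecided.

\section{Minors with odd variables in even degree}\label{sec:even}
In Sections~\ref{sec:even}--\ref{sec:transfer} we allow $V$ to be a vector superspace. Let $S(V)=\Sym V$ and $R(V)=\Sym(S_d(V))$ be the free supercommutative algebras, and write $[g]\in R(V)_1$ for the generator given by $g\in S_d(V)$.

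Let $a_1,\dots,a_k\in S_t(V)$ and $b_1,\dots,b_k\in S_u(V)$ each be even or odd. The \emph{minor} with rows $a_i$ and columns $b_j$ is obtained from $a_1\otimes\dots\otimes a_k\otimes b_1\otimes\dots\otimes b_k$ by antisymmetrizing the first $k$ factors, pairing them in order with the last $k$, and multiplying in $R(V)$, always using the Koszul sign rule. It is a sum
\[\sum_{\sigma\in\mathfrak S_k}\pm[a_{\sigma(1)}b_1]\cdots[a_{\sigma(k)}b_k]\]
with one term for each matching of rows with columns. Since $R(V)$ is supercommutative, we could equally well antisymmetrize the last $k$ factors. When two odd factors are exchanged, the Koszul sign cancels the sign of the transposition. This gives the only two facts about signs that we need. A minor whose columns are all odd is symmetric in its columns, and
\begin{equation}\label{eq:signs}\tag{$\ast$}
\begin{minipage}{0.82\textwidth}
matchings that differ by a permutation of the copies of a repeated odd row, or of a repeated odd column, give equal terms.
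\end{minipage}
\end{equation}
We let $I(V)=I_r(t,u;V)$ be generated by the minors of size $r+1$. It is symmetric in $t$ and $u$, and for even $V$ it is the ideal of the introduction.

\begin{paragraf}\label{setup:even}
For the rest of this section, let $2\le t\le u$ be even and let $r=\binom dt$. Let $W$ be odd with basis $\theta_1,\dots,\theta_d$, and let $V=Kx\oplus W$ with $x$ even. For $D\subseteq\{1,\dots,d\}$, with complement $D^\comp$, write $\theta_D=\prod_{i\in D}\theta_i$ and $z_D=[x^{d-|D|}\theta_D]$. We put
\[z=z_\emptyset=[x^d],\qquad s=z_{\{1,\dots,d\}},\qquad \eta_i=z_{\{i\}^\comp}.\]
The elements $z$ and $s$ are even. The $\eta_i$ are odd, so $\eta_i^2=0$.
\end{paragraf}

We call $x^{t-|A|}\theta_A$ \emph{row $A$}, and $x^{u-|B|}\theta_B$ \emph{column $B$}. Their entry is $\pm z_{A\cup B}$ if $A\cap B=\emptyset$, and zero otherwise. The \emph{pivot} rows and columns are those with $|A|=t$ and $|B|=u$. There are $r$ of each, and they are even. Among the pivot columns, a pivot row $C$ has a single nonzero entry, namely $\pm s$ in column $C^\comp$.

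Bordering the pivot block by row $\emptyset$ and column $\emptyset$ gives
\begin{equation}\label{eq:border}
s^rz\equiv s^{r-1}\sum_{|C|=t}\pm z_Cz_{C^\comp}\pmod{I(V)}.
\end{equation}
We now show that $\eta_1$ kills the right-hand side.

\begin{lemma}\label{lem:kill}
In the setting of \ref{setup:even}, let $D\subseteq\{2,\dots,d\}$ have at least $t-1$ elements. Then $s^{r-1}\eta_1z_D\in I(V)$.
\end{lemma}
\begin{proof}
Fix $A\subseteq\{2,\dots,d\}$ with $|A|=t-1$, so that row $A$ is odd. For sets $D$ and $L$ with $A\subseteq D\subseteq\{2,\dots,d\}$ and $1\in L\subseteq A^\comp$, put
\[q(L,D)=s^{r-|L|}\,z_D\prod_{i\in L}\eta_i.\]
Here $|L|\le r$, because the sets $A\cup\{i\}$ with $i\in L$ are distinct pivot rows. We prove that $q(L,D)\in I(V)$ by descending induction on $|D|$. The lemma is the case $L=\{1\}$.

If $|D|=d-1$, then $z_D=\eta_1$ and $q(L,D)=0$. Otherwise $B=D\setminus A$ has at most $u-1$ elements, so it is a column but not a pivot column. Consider the $(r+1)$-minor whose columns are $B$ and all pivot columns, and whose rows are $|L|+1$ copies of $A$ and all pivot rows except the $A\cup\{i\}$ with $i\in L$.

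In a nonzero term, each column $(A\cup\{i\})^\comp$ with $i\in L$ must be matched with a copy of $A$, and contributes $\pm\eta_i$. One copy of $A$ remains. If it is matched with $B$, the term is $\pm q(L,D)$. If not, it is matched with a column $(A\cup\{j\})^\comp$, where $j\notin A\cup L$, and contributes $\pm\eta_j$. The pivot row $A\cup\{j\}$ must then be matched with $B$. This requires $j\notin B$ and contributes $\pm z_{D\cup\{j\}}$. By \eqref{eq:signs}, the minor therefore equals
\[(|L|+1)!\Bigl(\pm q(L,D)+\sum_{j\notin L\cup D}\pm q\bigl(L\cup\{j\},D\cup\{j\}\bigr)\Bigr).\]
As $1\in L$, we have $j\ne1$ in the sum, so the induction hypothesis applies to all its terms.
\end{proof}

\begin{proposition}\label{prop:even}
In the setting of \ref{setup:even}, we have $R(W)=K[s]$ and $I(W)=0$, while $zs^r\eta_i\in I(V)$ for $i=1,\dots,d$.
\end{proposition}
\begin{proof}
The space $S_d(W)$ is an even line. The space $S_t(W)$ is even of dimension $r$, so its $(r+1)$-th exterior power vanishes. This gives the first two claims.

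For the last one we may assume that $i=1$. In each term of \eqref{eq:border}, one of $C$ and $C^\comp$ does not contain $1$, and both have at least $t$ elements. Multiply \eqref{eq:border} by $\eta_1$ and apply Lemma~\ref{lem:kill}.
\end{proof}

\begin{example}
Let $t=u=2$, so that the pivots are the six products $\theta_i\theta_j$. Relation \eqref{eq:border} expresses $s^6z$ as a linear combination of
\[s^5z_{12}z_{34},\qquad s^5z_{13}z_{24},\qquad s^5z_{14}z_{23}.\]
Take as rows $x\theta_3$ twice and the five pivots other than $\theta_1\theta_3$. Take as columns $x\theta_4$ and the six pivots. This $7$-minor is
\[2\bigl(\pm s^5z_{34}\eta_1\pm s^4z_{234}\eta_1\eta_2\bigr)=\pm2s^5z_{34}\eta_1,\]
since $z_{234}=\eta_1$. The same works for $z_{24}$ and $z_{23}$, so $zs^6\eta_1\in I(V)$.
\end{example}

\section{Minors with odd variables in odd degree}\label{sec:odd}
When $d$ is odd, the element $s$ above is odd and its powers vanish. We replace them by a product of many different odd generators.

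\begin{paragraf}\label{setup:odd}
Let $t\ge2$ be even and $u\ge3$ odd. Let $W=W_0\oplus W_1$ be odd, with $\dim W_0=d^2$ and $\dim W_1=\binom{d^2}{u-1}$. Choose a basis $\theta_1,\dots,\theta_c$ adapted to this splitting, and let $p\colon W\to W$ be the projection onto $W_0$. As before, $V=Kx\oplus W$ and $z=[x^d]$.

The ring $E=R(W)$ is an exterior algebra on $M=\binom cd$ generators. Let $\Omega$ span $E_M$. For $b\in S_u(W)$ put
\[U_b=\{[ab]\mid a\in S_t(W)\}\subseteq E_1,\qquad r=\max_b\dim U_b.\]
We call $b$ \emph{general} if $\dim U_b=r$. For such $b$ we choose a basis $[a_1b],\dots,[a_rb]$ of $U_b$, and write $P_b=[a_1b]\cdots[a_rb]$.
\end{paragraf}

The annihilator of $P_b$ in $E$ is the ideal $U_bE$. We will combine this with the fact that the multiplication $E_e\times E_{M-e}\to E_M$ is a perfect pairing.

\begin{lemma}\label{lem:relations}
We have $I(W)=0$. Let $b$ be general, and let $P_b^{(i)}$ be $P_b$ with its $i$-th factor left out. For all even or odd elements $a\in S_t(V)$ and $b'\in S_u(V)$, we have, modulo $I(V)$,
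\begin{align}
[ab]P_b&\equiv0,\label{eq:first}\\
[ab']P_b&\equiv\sum_{i=1}^r\pm[ab][a_ib']P_b^{(i)}.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
A minor with columns in $S_u(W)$ is symmetric in its columns. By polarization, $I(W)$ is generated by minors whose columns all equal one element $b$. Such a minor is a multiple of a product of $r+1$ elements of $U_b$, and so it is zero.

Now take the rows $a,a_1,\dots,a_r$. By \eqref{eq:signs}, the columns $b,\dots,b$ give $(r+1)!$ times relation \eqref{eq:first}, and the columns $b',b,\dots,b$ give $r!$ times relation \eqref{eq:second}.
\end{proof}

\begin{lemma}\label{lem:general}
For every $b_0\in S_u(W_0)$ there is a general $b$ with $p(b)=b_0$.
\end{lemma}
\begin{proof}
Name the basis vectors of $W_1$ as $\theta'_B$, where $\theta_B$ runs through the monomials of $S_{u-1}(W_0)$. Consider the action map
\[\GL(W)\times p^{-1}(b_0)\longrightarrow S_u(W)\]
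at the point $(1,b_1)$, where $b_1=b_0+\sum_B\theta'_B\theta_B$. The image of its differential contains $\ker p$. It also contains $\theta_i\theta_B$ for every $\theta_i\in W_0$, as we see from the element of $\mathfrak{gl}(W)$ that sends $\theta'_B$ to $\theta_i$ and kills the other basis vectors. These products span $S_u(W_0)$, so the map is dominant. The general elements form a nonempty $\GL(W)$-stable open set, which must therefore meet $p^{-1}(b_0)$.
\end{proof}

\begin{lemma}\label{lem:pivots}
The ideal of $E$ generated by all the $P_b$ contains $E_{M-e}$ for $0\le e\le d$.
\end{lemma}
\begin{proof}
The orthogonal complement of the degree $M-e$ part of this ideal consists of those $g\in E_e$ that lie in $U_bE$ for every general $b$. It is $\GL(W)$-stable, hence spanned by weight vectors. A weight vector $g$ involves at most $ed\le d^2$ of the $\theta_i$, so after permuting these we may assume that $p(g)=g$. By Lemma~\ref{lem:general} there is a general $b$ with $p(b)=0$. Then $g=p(g)\in p(U_bE)=0$.
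\end{proof}

For $1\le j\le d$, let $Y_j=\{[x^j\omega]\mid\omega\in S_{d-j}(W)\}$. We can now reduce $z\in Y_d$ to the first level $Y_1$.

\begin{corollary}\label{cor:reduce}
We have $z\Omega\in Y_1^d\,E_{M-d+1}+I(V)$.
\end{corollary}
\begin{proof}
Let $j\ge2$. A monomial $x^j\theta_D$ of degree $d$ is, up to sign, a product $ab'$ of monomials of degrees $t$ and $u$ that are both divisible by $x$. Let $j_1,j_2\ge1$ be their degrees in $x$. In \eqref{eq:second} we then have $[ab]\in Y_{j_1}$ and $[a_ib']\in Y_{j_2}$. So Lemma~\ref{lem:pivots} gives, for $0\le e\le d$,
\[Y_j\,E_{M-e}\subseteq\sum_{\substack{j_1+j_2=j\\ j_1,j_2\ge1}}Y_{j_1}Y_{j_2}\,E_{M-e-1}+I(V).\]
Start with $z\Omega\in Y_dE_M$ and apply this inclusion $d-1$ times.
\end{proof}

\begin{proposition}\label{prop:odd}
In the setting of \ref{setup:odd}, we have $z\Omega\in I(V)$.
\end{proposition}
\begin{proof}
Suppose not. By Corollary~\ref{cor:reduce}, the image of the multiplication map
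\[\mu\colon Y_1^{\otimes d}\otimes E_{M-d+1}\longrightarrow R(V)/I(V)\]
contains a line isomorphic to $E_M$ as a representation of $\GL(W)$. By complete reducibility, there is a nonzero equivariant map from the source of $\mu$ to $E_M$ that vanishes on $\ker\mu$. It has the form
\[[x\omega_1]\otimes\dots\otimes[x\omega_d]\otimes g\longmapsto h(\omega_1,\dots,\omega_d)\,g\]
for a nonzero equivariant map $h\colon S_{d-1}(W)^{\otimes d}\to E_{d-1}$. Since $\GL(W)$ is dense in $\operatorname{End}(W)$, the map $h$ commutes with all endomorphisms of $W$.

Suppose that one of the arguments is $\omega_i=a'b$, with $a'\in S_{t-1}(W)$ and $b$ general. Relation \eqref{eq:first}, for the row $xa'$, says that $[x\omega_i]P_b\in I(V)$. By the perfect pairing we get $h(\omega_1,\dots,\omega_d)P_b=0$, that is,
\begin{equation}\label{eq:h}
h(\omega_1,\dots,\omega_d)\in U_bE.
\end{equation}
If $a'$, $b$ and all the $\omega_j$ lie in $S(W_0)$, then \eqref{eq:h} holds even when $b$ is not general. To see this, lift $b$ to a general element by Lemma~\ref{lem:general}, and apply $p$.

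Choose monomials $\theta_{D_1},\dots,\theta_{D_d}\in S_{d-1}(W_0)$ with pairwise disjoint sets $D_i$. Comparing weights, we find that $h(\theta_{D_1},\dots,\theta_{D_d})$ is a linear combination of products $[\theta_{F_1}]\cdots[\theta_{F_{d-1}}]$, where the blocks $F_l$ partition $D_1\cup\dots\cup D_d$ into sets of size $d$. Suppose that such a product has nonzero coefficient.

Let $B$ be a subset of some $D_i$ with $|B|=u$. The ideal $U_{\theta_B}E$ is generated by the variables $[\theta_F]$ with $F\supseteq B$, so by \eqref{eq:h} some block contains $B$. Since $2\le u\le d-1$, any two elements of $D_i$ lie in such a set $B$. Hence each $D_i$ is contained in one block. No block contains two of the $D_i$, because $2(d-1)>d$. This is impossible, as there are $d$ sets and only $d-1$ blocks.

Thus $h(\theta_{D_1},\dots,\theta_{D_d})=0$. Every $d$-tuple of monomials in $S_{d-1}(W)$ is the image of this one under an endomorphism of $W$. So $h=0$, a contradiction.
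\end{proof}

\section{Returning to commuting variables}\label{sec:transfer}
We now explain why the computations above say something about ordinary vector spaces. We use the following standard facts, see \cite{BR} and \cite[Section~2.1]{Sno}.

A homogeneous polynomial functor of degree $N$ has the form $\mathcal P(W)=P\otimes_{\mathfrak S_N}W^{\otimes N}$ for a representation $P$ of $\mathfrak S_N$, and it is a direct sum of Schur functors $\mathbf S_\nu$. The same formula evaluates $\mathcal P$ on superspaces. Evaluation is exact, and respects tensor products and their symmetry. If $W$ is odd of dimension $c$, then $\mathbf S_\nu(W)\cong\mathbf S_{\nu'}(K^c)$ as a representation of $\GL_c$, where $\nu'$ is the transposed partition.

The homogeneous pieces of $R(W)$ and $R(Kx\oplus W)$ are polynomial functors of $W$. So are those of $I(W)$ and $I(Kx\oplus W)$, being images of natural maps. Their values on odd spaces are the objects studied in Sections~\ref{sec:even} and~\ref{sec:odd}.

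\begin{lemma}\label{lem:transfer}
Let $\Psi\colon R(-)_m\to\mathcal P$ be a natural map of polynomial functors. Suppose that, for $W$ odd of dimension $c$, we have $I(W)=0$ and $\ker\Psi_W$ contains a line on which $\GL_c$ acts by $\det^n$. Then, for $W$ even of dimension $n$, there is an element $f\in\ker\Psi_W$ on which $\GL_n$ acts by $\det^c$, and which does not lie in $I(W)$.
\end{lemma}
\begin{proof}
Let $\nu$ be the partition with $n$ rows of length $c$. By assumption, $\mathbf S_\nu$ occurs in the functor $\ker\Psi$ and does not occur in the functor $I$. On an even space of dimension $n$, the value of $\mathbf S_\nu$ is the line $\det^c$.
\end{proof}

\begin{lemma}\label{lem:zerodivisor}
Let $V$ be even. If a nonzero element of $R(V)_1$ is a zero divisor modulo $I(V)$, then $I(V)$ is not saturated.
\end{lemma}
\begin{proof}
The element lies in an associated prime of $R(V)/I(V)$. This prime is stable under the connected group $\GL(V)$. As $S_d(V)$ is irreducible, the prime is $\m$.
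\end{proof}

Recall that, for even $d$ and an even space with basis $w_1,\dots,w_n$, Cayley's hyperdeterminant is the nonzero $\SL_n$-invariant
\[\Det=\sum_{\sigma_2,\dots,\sigma_d\in\mathfrak S_n}\operatorname{sgn}(\sigma_2\cdots\sigma_d)\prod_{i=1}^n[w_iw_{\sigma_2(i)}\cdots w_{\sigma_d(i)}].\]
The next statement is a precise form of Theorem~\ref{thm:a}.

\begin{theorem}\label{thm:main}
Take $t,u,r$ as in \ref{setup:even} and $n=r+1$, or take $t,u,r,c$ as in \ref{setup:odd} and $n=\binom{c-1}{d-1}$. Let $W$ be an even space of dimension $n$. There is an $\SL(W)$-invariant $f\in R(W)$ with $\m f\subseteq I(W)$ and $f\notin I(W)$. In the first case one can take $f=\Det$. Furthermore, $I(V)$ is not saturated for any even space $V$ of dimension at least $n$.
\end{theorem}
\begin{proof}
The elements $[\ell^d]$ with $\ell\in W$ span $R(W)_1$. So we look for an invariant $f\notin I(W)$ with $[\ell^d]f\in I(W)$ for all $\ell\neq0$.

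Suppose that $d$ is odd. Consider the natural map
\[\Psi\colon R(W)_M\longrightarrow R(Kx\oplus W)/I(Kx\oplus W),\qquad f\longmapsto zf.\]
On the odd space of \ref{setup:odd}, it kills $\Omega$ by Proposition~\ref{prop:odd}, and $\GL_c$ acts on $\Omega$ by $\det^n$. Lemmas~\ref{lem:relations} and~\ref{lem:transfer} give an invariant $f\notin I(W)$ with $zf\in I(Kx\oplus W)$. Substituting $\ell$ for $x$, we get $[\ell^d]f\in I(W)$.

Suppose that $d$ is even. The comultiplication $S_d(W)\to xS_{d-1}(W)\otimes W$ extends to a natural derivation $\Phi\colon R(W)\to R(Kx\oplus W)\otimes W$. Consider
\[\Psi\colon R(W)_n\longrightarrow\bigl(R(Kx\oplus W)/I(Kx\oplus W)\bigr)\otimes W,\qquad f\longmapsto z\Phi(f).\]
On the odd space of \ref{setup:even}, the group $\GL_d$ acts on $s^n$ by $\det^n$, and
\[\Psi(s^n)=n\sum_{i=1}^d\pm zs^r\eta_i\otimes\theta_i=0\]
by Proposition~\ref{prop:even}. Lemma~\ref{lem:transfer} gives an element $f\notin I(W)$ with $\Psi(f)=0$, on which $\GL_n$ acts by $\det^d$. The functor $R(-)_n$ has the value $Ks^n$ on that odd space, so it contains the relevant Schur functor only once. Hence $f$ is a scalar multiple of $\Det$.

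We have $\Phi(f)=\sum_i\partial_if\otimes w_i$, where $\partial_i$ is the derivation induced by the linear map that sends $w_i$ to $x$ and kills the other basis vectors. Thus $z\,\partial_if\in I(Kx\oplus W)$ for all $i$. Substitute $\ell=\sum_j\ell_jw_j$ for $x$. This turns $\partial_i$ into an element of $\mathfrak{gl}(W)$ of trace $\ell_i$, and so it turns $\partial_if$ into $d\ell_if$. Choosing $i$ with $\ell_i\ne0$, we get $[\ell^d]f\in I(W)$.

Finally, let $V\supseteq W$. A projection $V\to W$ maps $I(V)$ to $I(W)$ and fixes $f$, so $f\notin I(V)$. Since $[\ell^d]f\in I(V)$, Lemma~\ref{lem:zerodivisor} applies.
\end{proof}

\begin{remark}
For quartics, saturation fails for every $r\ge30$ once $\dim V$ is large. Let $t=u=2$, let $W$ be odd, and let $\omega\colon S_4(W)\to K$ be a linear form such that the pairing $\omega(ab)$ on $S_2(W)$ has rank $r$. Choose an $r$-minor $\delta\in R(W)$ that does not vanish at $\omega$. All of $I(W)$ vanishes at $\omega$, so no power of $\delta$ lies in $I(W)$.

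Border $\delta$ by the row and column $x^2$. Modulo $I(Kx\oplus W)$, this places $z\delta$ in the ideal generated by the elements $[x^2\theta_i\theta_j]$. These are nilpotent, as we see by repeating the odd row $x\theta_i$ and the odd column $x\theta_j$. So $z^N\delta^N\in I(Kx\oplus W)$ for some $N$. The kernel of $z^N$ on $R(Kx\oplus W)/I(Kx\oplus W)$ is therefore a nonzero functor of $W$. It is nonzero on all even spaces of large dimension, and Lemma~\ref{lem:zerodivisor} applies.

In the basis dual to the monomials, the forms $e_{1234}$, $e_{1234}+e_{1256}$ and $e_{1234}+e_{1256}+e_{3456}$ give the ranks $6$, $10$ and $15$. Ranks add for forms in disjoint sets of variables, and every $r\ge30$ is a sum of copies of these three numbers.
\end{remark}

\section{Minors after dehomogenization}\label{sec:affine}
From now on $V\neq0$ is an ordinary vector space. We write $S=\Sym V$ and $k=r+1\ge2$. The aim of this section is a necessary condition for membership in $I^\sat$ that compares different degrees $d$.

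Let $T_m=S^{\otimes m}$ and $T_m(e)=S_e^{\otimes m}$. For $a\in S$, write $a^{(j)}\in T_m$ for $a$ placed in the $j$-th factor. Let $J_m\subseteq T_m$ be generated by the $k$-minors of the matrix $(a^{(j)})$, where $a$ runs through a basis of $S_t$ and $j=1,\dots,m$. This ideal is multihomogeneous and $\mathfrak S_m$-stable, and it does not depend on $u$. Define $\pi\colon T_m(d)\to R_m$ by $\pi(g_1\otimes\dots\otimes g_m)=[g_1]\cdots[g_m]$. It restricts to an isomorphism on the symmetric tensors.

\begin{lemma}\label{lem:tensors}
We have $I_m=\pi(J_m\cap T_m(d))$. A symmetric tensor $F\in T_m(d)$ lies in $J_m$ if and only if $\pi(F)\in I$.
\end{lemma}
\begin{proof}
Up to permuting the factors, $J_m\cap T_m(d)$ is spanned by the products
\[\det\bigl(a_i^{(j)}\bigr)_{i,j\le k}\cdot\bigl(b_1\otimes\dots\otimes b_k\otimes g_{k+1}\otimes\dots\otimes g_m\bigr)\]
with $a_i\in S_t$, $b_j\in S_u$ and $g_j\in S_d$. The image of such a product is $\det([a_ib_j])\,[g_{k+1}]\cdots[g_m]$, which gives the first claim. If $F$ is symmetric and $\pi(F)=\pi(G)$ with $G\in J_m$, then $F$ is the average of $G$ over $\mathfrak S_m$, and so $F\in J_m$.
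\end{proof}

Fix a nonzero $x\in V$ and put $\bar S=S/(x-1)$. Let $\bar J_m$ be the image of $J_m$ in $\bar S^{\otimes m}$. Let $\bar R=\Sym(\bar S)$ be the symmetric algebra on the vector space $\bar S$, and define $\pi\colon\bar S^{\otimes m}\to\bar R_m$ as above. Then $\bar I=\bigoplus_m\pi(\bar J_m)$ is an ideal of $\bar R$. The natural map $R\to\bar R$ sends $I$ into $\bar I$, and sends $[x^d]$ to $\zeta=[1]\in\bar R_1$.

\begin{proposition}\label{prop:regular}
The element $\zeta$ is not a zero divisor on $\bar R/\bar I$.
\end{proposition}
\begin{proof}
Define an operator of degree $-1$ on $\bar R$ by
\[\Delta\bigl([g_1]\cdots[g_m]\bigr)=\sum_{i<j}[g_ig_j]\prod_{l\neq i,j}[g_l].\]
It is a version of the join operator of Goulden and Jackson \cite{GJ}. We have $\Delta\circ\pi=\sum_{i<j}\pi\circ\mu_{ij}$, where $\mu_{ij}\colon\bar S^{\otimes m}\to\bar S^{\otimes(m-1)}$ is the ring homomorphism that multiplies the factors $i$ and $j$. This homomorphism sends each generating minor of $\bar J_m$ either to zero or, up to sign, to a generating minor of $\bar J_{m-1}$. Hence $\Delta$ acts on $\bar R/\bar I$.

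For $f$ of degree $m$, the definition gives $\Delta(\zeta f)=\zeta\Delta f+mf$. The rest is the usual computation with $\mathfrak{sl}_2$. By induction on $j$,
\[\Delta^j(\zeta f)=\zeta\Delta^jf+c_j\Delta^{j-1}f,\qquad c_j=m+(m-1)+\dots+(m-j+1).\]
Suppose that $m\ge1$ and that $\zeta f=0$ in $\bar R/\bar I$. For $1\le j\le m$ we have $c_j\ne0$, so $\Delta^jf=0$ implies $\Delta^{j-1}f=0$. As $\Delta$ kills $\bar R_1$, we have $\Delta^mf=0$, and therefore $f=0$. The case $m=0$ is clear, since $\bar I_1=0$.
\end{proof}

\begin{lemma}\label{lem:null}
If the radical of an ideal of $T_m$ contains $x^{\otimes m}$ for every $x\in V$, then the ideal contains $T_m(e)$ for all large $e$.
\end{lemma}
\begin{proof}
Given nonzero $y_1,\dots,y_m\in V^*$, some $x\in V$ vanishes at none of them. So at every zero $(y_1,\dots,y_m)$ of the ideal, some $y_j$ is zero. By the Nullstellensatz, the radical contains $T_m(1)$. Finally, $T_m(e)=T_m(1)^e$.
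\end{proof}

\begin{corollary}\label{cor:eventually}
Let $F\in T_m(d)$ be symmetric, with $\pi(F)\in I^\sat$. Then $F\cdot T_m(e)\subseteq J_m$ for all large $e$.
\end{corollary}
\begin{proof}
Let $x\in V$ be nonzero, and let $\bar F$ be the image of $F$ in $\bar S^{\otimes m}$. We have $[x^d]^N\pi(F)\in I$ for some $N$, so $\pi(\bar F)\in\bar I$ by Proposition~\ref{prop:regular}. Averaging over $\mathfrak S_m$ gives $\bar F\in\bar J_m$. Since $F$ and $J_m$ are multihomogeneous, it follows that a power of $x^{\otimes m}$ multiplies $F$ into $J_m$. Now apply Lemma~\ref{lem:null} to the ideal $(J_m:F)$.
\end{proof}

\section{Saturation in large degree}
The bound on $e$ in Corollary~\ref{cor:eventually} depends on $F$. To make it uniform we use Sam's theorem that every ideal of the shuffle algebra $\bigoplus_{m,d}T_m(d)$ is finitely generated. We need it in the following form.

\begin{theorem}[{\cite[Corollaries~2.3 and~2.9]{Sam}}]\label{thm:sam}
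Fix $V$, and let $\mathcal F$ be a set of tensors, each lying in some $T_m(d)$. There are finitely many $F_i\in\mathcal F$, say $F_i\in T_{m_i}(d_i)$, with the following property. Every $F\in\mathcal F\cap T_m(d)$ is a sum of tensors obtained by permuting the factors of
\[(F_iG)\otimes H,\qquad G\in T_{m_i}(d-d_i),\quad H\in T_{m-m_i}(d).\]
\end{theorem}

\begin{proposition}\label{prop:fixed}
For fixed $r$, $t$ and $V$, the ideal $I_r(t,u;V)$ is saturated for all large $u$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ consist of the symmetric tensors $F\in T_m(d)$, for all $m\ge1$ and $d>t$, such that $\pi(F)\in I_r(t,d-t;V)^\sat$. Choose the $F_i$ as in Theorem~\ref{thm:sam}. There are finitely many, so by Corollary~\ref{cor:eventually} we have $F_i\cdot T_{m_i}(d-d_i)\subseteq J_{m_i}$ for all $i$ once $d$ is large. For such $d$ and every $m$, it follows that $\mathcal F\cap T_m(d)\subseteq J_m$. We conclude by Lemma~\ref{lem:tensors}.
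\end{proof}

It remains to remove the dependence on $t$ and $V$. Inclusions between the ideals of different catalecticants were asked about by Geramita and studied in \cite{Rai}. An asymptotic version is enough for us.

\begin{lemma}\label{lem:inclusion}
There is an integer $e_0\ge1$, depending only on $r$, such that $I_r(t,u+1;V)\subseteq I_r(t+1,u;V)$ for all $V$, all $t\ge1$ and all $u\ge e_0$.
\end{lemma}
\begin{proof}
For $V=K^k$, Lemma~\ref{lem:null} gives an $e_0$ such that
\begin{equation}\label{eq:generate}
T_k(u+1)=\sum_{x\in V}x^{\otimes k}\,T_k(u)\qquad\text{for all }u\ge e_0.
\end{equation}
For arbitrary $V$, the space $T_k(u+1)$ is spanned by tensors $\ell_1^{u+1}\otimes\dots\otimes\ell_k^{u+1}$. Each of them comes from $K^k$ through a linear map $K^k\to V$. So \eqref{eq:generate} holds for every $V$.

Let $A_t\subseteq T_k(t)$ be the space of alternating tensors. By Lemma~\ref{lem:tensors}, the ideal $I_r(t,u;V)$ is generated by $\pi(A_tT_k(u))$. As $x^{\otimes k}A_t\subseteq A_{t+1}$, equation \eqref{eq:generate} gives $A_tT_k(u+1)\subseteq A_{t+1}T_k(u)$.
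\end{proof}

We can now prove Theorem~\ref{thm:b}. The reduction to $r$ variables is the standard inheritance argument, which is also used in \cite{Sam}.

\begin{theorem}
For every $r\ge1$ there is an integer $d_0$ such that $I_r(t,u;V)$ is saturated for all $V\ne0$ and all $t,u\ge1$ with $t+u\ge d_0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fixed}, there is a $d_0\ge2e_0$ that works for the finitely many cases with $t\le e_0$ and $\dim V\le r$. We show that it works in all cases. Let $d=t+u\ge d_0$, and assume by symmetry that $t\le u$. Then $u\ge e_0$.

If $t>e_0$, then Lemma~\ref{lem:inclusion}, applied to the catalecticant and to its transpose, gives $I_r(t,u;V)=I_r(t-1,u+1;V)$. So we may assume that $t\le e_0$, and that $\dim V>r$.

Repeated use of Lemma~\ref{lem:inclusion} shows that $I=I_r(t,u;V)$ contains $I_r(1,d-1;V)$. For $t=1$, the ideal $J_m$ is generated by the $(r+1)$-minors of a generic matrix. By \cite{DEP} it is the sum of all $\GL(V)$-isotypic components of $T_m$ whose partitions have more than $r$ rows. By Lemma~\ref{lem:tensors}, the ideal $I$ therefore contains all such components of $R$.

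Suppose that $I^\sat\neq I$. Both ideals are $\GL(V)$-stable, so $I^\sat$ contains a highest weight vector $f\notin I$. Its partition has at most $r$ rows, so $f\in R(V')$ for a subspace $V'\subset V$ of dimension $r$. Applying a projection $V\to V'$, we get $f\in I(V')^\sat$. By the choice of $d_0$ we have $I(V')^\sat=I(V')\subseteq I$, which contradicts $f\notin I$.
\end{proof}

\end{document}
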